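\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Class numbers and stable commutator length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
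Calegari and Louwsma studied the problem of deciding which closed geodesics on the modular orbifold virtually bound immersed surfaces. We solve this problem for the principal genus of discriminant $4p$, for almost all primes $p\equiv 3\pmod 4$. The answer is a bin packing condition on unit fractions. As a consequence, the stable commutator length of these geodesics is exactly $h(-p)/4$ for a set of primes whose density exists and lies strictly between $0$ and $1$. For almost all of the remaining primes, the same formula holds with an error of size $p^{o(1)}$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{sec:intro}

In \cite{Faces}, Calegari related immersed surfaces to an algebraic invariant, the stable commutator length $\scl$. For a group element $g$, this is the limit of $1/n$ times the least number of commutators with product $g^n$, and it extends to formal sums of elements (see Section \ref{sec:basic}). In the modular group $\Gamma:=\PSL_2(\Z)$ it is bounded below in terms of Rademacher's function $\Psi$, which arises in the transformation law of the Dedekind eta function. Namely, every sum $C$ of hyperbolic conjugacy classes satisfies
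\begin{equation}\label{eqn:Bavard}
\scl(C)\geq \frac{\Psi(C)}{12}.
\end{equation}
Equality holds if and only if the corresponding closed geodesics \emph{virtually bound} an immersed surface, that is, some compact surface immersed in $\Gamma\backslash\HH$ has oriented boundary covering all of them with the same positive degree (\cite[Proposition 3.8]{Faces} and \cite[Section 2.3]{CL}).

The question of when this happens was taken up by Calegari and Louwsma \cite{CL,Louwsma}. A hyperbolic class is represented by a cyclic word in
$$
R:=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad L:=\begin{pmatrix}1&0\\1&1\end{pmatrix},
$$
and they proved equality in \eqref{eqn:Bavard} when a single power of $R$ is several times longer than the rest of the word. Walker \cite{Walker} extended this stability theorem to other orbifolds. In the opposite regime, Calegari and Walker \cite{CW} found the asymptotic size of $\scl$ for random words in free groups.

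In this paper, we treat the geodesics which come from real quadratic fields. Their words are not random, and typically no single power dominates them. Let $d_1,d_2<0$ be coprime fundamental discriminants, set $D:=d_1d_2$, and denote by $\chi$ the associated genus character on the classes of binary quadratic forms of discriminant $D$. Writing $\gamma_Q\in\Gamma$ for the fundamental automorph of $Q$, we define
$$
C_{d_1,d_2}:=\sum_{[Q]:\ \chi(Q)=1}\gamma_Q .
$$
The total length of these geodesics is $\ell:=\sqrt{D}\,L(1,\chi_D)$, where $\chi_d:=\left(\frac{d}{\cdot}\right)$. Duke, Imamo\=glu, and T\'oth \cite{DIT} showed that each of them bounds an immersed surface with a cusp, whereas our concern is with compact surfaces. By a classical formula of Meyer (see \cite{Zagier}),
\begin{equation}\label{eqn:Meyer}
\frac{\Psi(C_{d_1,d_2})}{12}=\frac{2h(d_1)h(d_2)}{w_1w_2},
\end{equation}
where $h(d_j)$ and $w_j$ are the class number and the number of units of $\Q(\sqrt{d_j})$. The right hand side has size $D^{1/2+o(1)}$. We first show that it approximates $\scl(C_{d_1,d_2})$ very closely. For $0<\theta\leq\frac15$, we call $(d_1,d_2)$ \emph{$\theta$-regular} if $L(s,\chi_d)\neq0$ in the region $\re(s)>1-\theta$, $|\im(s)|\leq D$ for every $d\in\{d_1,d_2,D\}$ with $|d|>\log D$.

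\begin{theorem}\label{thm:approx}
The following hold.
\begin{enumerate}
\item For all $d_1,d_2$ we have
$$
\scl(C_{d_1,d_2})=\frac{2h(d_1)h(d_2)}{w_1w_2}+O\left(\frac{\ell}{\log D}\right).
$$
\item If $(d_1,d_2)$ is $\theta$-regular and $D$ is sufficiently large in terms of $\theta$, then
$$
0\leq \scl(C_{d_1,d_2})-\frac{2h(d_1)h(d_2)}{w_1w_2}\leq \exp\left(\frac{25}{\theta}(\log\log D)^2\right).
$$
\end{enumerate}
\end{theorem}

\begin{remark}
For $\sigma\geq\frac45$, the primitive Dirichlet $L$-functions of conductor at most $Q$ have altogether $O((Q^2T)^{2(1-\sigma)/\sigma}(\log QT)^{14})$ zeros with $\re(s)\geq\sigma$ and $|\im(s)|\leq T$ \cite[Theorem 12.2]{Montgomery}. Hence $(-4,-p)$ is $\theta$-regular for all but $O_\theta(X^{8\theta})$ of the primes $p\equiv3\pmod4$ up to $X$. The zero-free half-plane $\re(s)>\frac78$ announced in \cite{QRH} would make every pair $\frac18$-regular. None of our proofs uses that announcement.
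\end{remark}

We next turn to exact equality. Define integers $f(a)$ by
\begin{equation}\label{eqn:fdef}
\sum_{a\geq1}\frac{f(a)}{a^s}:=\frac{L(s,\chi_{d_1})L(s,\chi_{d_2})}{\zeta(2s)}.
\end{equation}
For each $a\leq A$, take $f(a)$ \emph{bins} of size $1/a$ if $f(a)>0$, and $|f(a)|$ \emph{items} of size $1/a$ if $f(a)<0$. We say that the problem $\PP(A)$ is \emph{solvable} if, for some $N\in\N$, one can put $N$ copies of all the items into $N$ copies of all the bins so that the content of each bin has total size strictly less than that of the bin. Solvability of $\PP(A)$ implies that of $\PP(A')$ for $A'<A$. We call $f$ \emph{packable} if $\PP(A)$ is solvable for every $A$.

\begin{theorem}\label{thm:packing}
The following hold.
\begin{enumerate}
\item If $C_{d_1,d_2}$ virtually bounds an immersed surface, then $f$ is packable.
\item For all primes $p\equiv3\pmod4$ outside a set of relative density zero, $C_{-4,-p}$ virtually bounds an immersed surface if and only if $f$ is packable.
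\end{enumerate}
\end{theorem}

This criterion leads to an exact class number formula.

\begin{theorem}\label{thm:density}
The primes $p\equiv3\pmod4$ for which
\begin{equation}\label{eqn:exact}
\scl(C_{-4,-p})=\frac{h(-p)}{4}
\end{equation}
have a relative density $\kappa$, and $0<\kappa\leq\frac34$. The identity fails for every $p\equiv19\pmod{24}$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}
\item If $\Q(\sqrt p)$ has class number one and fundamental unit $t+u\sqrt p$, then $C_{-4,-p}$ is the single matrix $\left(\begin{smallmatrix}t&pu\\u&t\end{smallmatrix}\right)$. For $p=7$ this is conjugate to $R^4LRL$. One move from Lemma \ref{lem:moves} turns this word into $(RL)^3$, so that $\scl\left(\begin{smallmatrix}8&21\\3&8\end{smallmatrix}\right)=\frac14$.
\item We do not determine $\kappa$ numerically, and we do not prove that the exceptional set in Theorem \ref{thm:packing} (2) is finite.
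\end{enumerate}
\end{remarks}

The bins and items are the excursions of the geodesics into the cusp, sorted by direction. The proofs use equidistribution to cancel nearly all of the shallow excursions against each other. What is left over is then absorbed into the free space in the bins.

Section \ref{sec:basic} fixes notation and collects the facts that we need. In Section \ref{sec:words} we give a combinatorial condition for equality in \eqref{eqn:Bavard}, and Section \ref{sec:distribution} contains the analytic input. The two are combined in Section \ref{sec:cancel}, where Theorem \ref{thm:approx} is proven. We establish Theorem \ref{thm:packing} in Section \ref{sec:packings} and Theorem \ref{thm:density} in Section \ref{sec:density}.

\section{Basic facts on chains and quadratic forms}\label{sec:basic}

In this section, we describe $\scl$ and translate $C_{d_1,d_2}$ into a collection of words. From now on $\LL:=\log D$, and $\tau$ denotes the divisor function. We often use the estimate $\sum_{x-h<a\leq x}\tau(a)\ll h\log x+\sqrt x$. Because of Siegel's theorem, some implied constants are ineffective.

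\subsection{Chains and cyclic words}
We refer to \cite[Chapters 2 and 4]{scl} for details. A \emph{chain} is a formal linear combination of elements of $\Gamma$, taken modulo the relations $hgh^{-1}=g$ and $g^n=ng$ for $n\in\Z$. The stable commutator length of an integral chain $C$ is the infimum of $-e(\Sigma)/(2n)$. Here $\Sigma$ ranges over the compact oriented surfaces without disc or sphere components which map to a classifying space of $\Gamma$ with boundary $nC$, and $e$ is the Euler characteristic. Since $H_1(\Gamma,\R)=0$, this defines a seminorm on all chains. A pair of pants and a finite cover of an annulus with one cone point give, respectively,
\begin{equation}\label{eqn:pants}
\scl(gh-g-h)\leq\frac12,\qquad\qquad \scl(tg-g)\leq\frac12\left(1-\frac1n\right)\quad\text{if }t^n=1 .
\end{equation}
The function $\Psi$ is linear on chains. On a word in positive powers of $R$ and $L$ it equals the number of letters $R$ minus the number of letters $L$. One has $\scl(R)=\frac1{12}$. We define the \emph{excess}
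$$
\exc(C):=\scl(C)-\frac{\Psi(C)}{12}\geq0,
$$
so that $\exc(NC)=N\exc(C)$ for $N\in\N$. We orient $\HH$ so that a surface lies to the right of its boundary. With this convention the horocycle representing $R$ bounds the compact part of $\Gamma\backslash\HH$.

A \emph{run} of a cyclic word is a maximal block of equal letters. The \emph{mirror} $u^*$ of a word $u$ is obtained by reversing $u$ and exchanging $R$ with $L$. For the involution $S:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ we have
\begin{equation}\label{eqn:relations}
u^*=Su^{-1}S,\qquad RSR=L,\qquad (SR)^3=1 .
\end{equation}
In particular, $u^*=-u$ as chains. Thus $L=-R$ and $RL=0$ as chains.

\subsection{Reduced forms}\label{sec:forms}
A form $Q=[a,b,c]$ of discriminant $D$ has the roots $\omega:=\frac{-b+\sqrt D}{2a}$ and $\omega':=\frac{-b-\sqrt D}{2a}$. The element $\gamma_Q$ generates the stabilizer of $Q$ and translates along the geodesic from $\omega'$ to $\omega$. We have $\gamma_{-Q}=\gamma_Q^{-1}$ and, since $d_1<0$, also $\chi(-Q)=-\chi(Q)$.

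For $a>0$, let $\rho(a)\leq\tau(a)$ be the number of $b\pmod{2a}$ with $b^2\equiv D\pmod{4a}$. This is the number of forms with first coefficient $a$ up to translation. The value of $\chi$ on these forms depends only on $a$. Comparing Euler factors shows that
\begin{equation}\label{eqn:rho}
f(a)=\sum_{b\ (\mathrm{mod}\ 2a)}\chi([a,b,c])=\pm\rho(a),\qquad\qquad \sum_{a\geq1}\frac{\rho(a)}{a^s}=\frac{\zeta(s)L(s,\chi_D)}{\zeta(2s)} .
\end{equation}
We write $F(x):=\sum_{a\leq x}f(a)$.

The form $Q$ is \emph{reduced} if $\omega>1$ and $-1<\omega'<0$, which forces $0<a<\sqrt D$. In this case $\omega=[n_1;n_2,\dots]$ has a purely periodic continued fraction, and $\gamma_Q=R^{n_1}L^{n_2}\cdots$ is the product over its least even period. It follows that the $R$-runs of $C_{d_1,d_2}$ correspond to the reduced forms with $\chi(Q)=1$. Passing to mirrors, we see that its $L$-runs correspond to those with $\chi(Q)=-1$. We call $a$ the \emph{index} of the run. As $\omega-\omega'=\sqrt D/a$, a run of index $a$ has length $n$ with
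\begin{equation}\label{eqn:length}
\frac{\sqrt D}{a}-2<n<\frac{\sqrt D}{a}.
\end{equation}
If $0<a\leq\sqrt D/2$, then every form $[a,b,c]$ has exactly one reduced translate. For such $a$, the runs of index $a$ are therefore $f(a)$ $R$-runs if $f(a)\geq0$, and $|f(a)|$ $L$-runs otherwise.

\subsection{The Gauss measure}
For a string $\bn=(n_1,\dots,n_m)\in\N^m$, let $\mu(\bn)$ be the measure of the interval of numbers $\xi=[0;n_1,\dots,n_m,\dots]$ with respect to $\frac{d\xi}{(1+\xi)\log2}$. We use the following standard facts \cite{IK}. This interval has length at most $2^{1-m}$. The measure $\mu$ extends to a measure on two-sided sequences which is invariant under shifts and under reversal. For this measure, $\xi=[0;n_1,n_2,\dots]$ and $y=[0;n_0,n_{-1},\dots]$ have the joint density $\frac{1}{(1+\xi y)^2\log 2}$. Finally,
\begin{equation}\label{eqn:Gauss}
\mu(\bn)\ll(n_1\cdots n_m)^{-2},\qquad\qquad\mu(\bn,\bn')\ll\mu(\bn)\mu(\bn')
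\end{equation}
with absolute implied constants.

\section{Cyclic words with long runs}\label{sec:words}

In this section we show that the excess vanishes whenever the $L$-runs fit into the $R$-runs with a little room to spare. The next lemma is an algebraic form of the gluing moves of Calegari and Louwsma \cite[Section 3.3]{CL}, with their handle move extended along a common subword.

\begin{lemma}\label{lem:moves}
Suppose that $C'$ arises from a sum $C$ of cyclic words by one of the following moves, in which $u,x,y$ are possibly empty words. Then $\exc(C)\leq\exc(C')$.
\begin{enumerate}
\item Replace $RuRx+Ru^*Ry$ by $xLyL$, or replace $RuRxRu^*Ry$ by $xL+yL$.
\item Replace a subword $Ru^*uR$ by $L$. In particular, replace $RR$ by $L$.
\item Replace a subword $RRR$ by $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three moves lower $\Psi$ by $6$, $3$, and $4$. It therefore suffices to bound $\scl(C-C')$ by $\frac12$, $\frac14$, and $\frac13$, respectively. We use \eqref{eqn:pants} and \eqref{eqn:relations}.

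In the first case of (1), the two words are conjugate to $(RxR)u$ and $u^{-1}(SRyRS)$, whose product is conjugate to $xLyL$. In the second case, the word is conjugate to the product of $u(RxRS)u^{-1}$ and $SRyR$, which are conjugate to $xL$ and $yL$. In (2) and (3), the subword equals $RStR$, where $t=u^{-1}Su$ has order $2$ or $t=SR$ has order $3$. Deleting $t$ leaves $RSR=L$.
\end{proof}

Move (1) applies to any two disjoint subwords $RuR$ and $Ru^*R$, and we refer to it as \emph{gluing} them. A \emph{host} for an $L$-run of length $n$ is a subword $R^{n+60}$ of any word in the sum. The idea of distributing the $L$-runs among several $R$-runs is proposed in \cite[Section 4.2]{CL}. The following statement carries it out with an absolute constant.

\begin{proposition}\label{prop:hosts}
Let $C$ be a sum of cyclic words, each containing both letters. If the $L$-runs of $C$ have pairwise disjoint hosts, then $\exc(C)=0$.
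\end{proposition}

\begin{proof}
After replacing each word by its square, we may assume that each word has at least four runs. We treat the original $L$-runs one after another. If the run under consideration currently has length $n'$, we glue the subword $RL^{n'}R$ around it to a subword $R^{n'+2}$ in the middle of its host. We call the two remaining parts of the host \emph{margins}. The move removes the run and creates two new letters $L$, each adjacent to a margin.

We check that these moves can all be performed. Apart from the middles of hosts, a letter $R$ is removed only when the adjacent $L$-run is treated. That end of the $R$-run then borders a new letter $L$ with a margin behind it, so it loses no further letter. An untreated $L$-run grows only if it gains such a new letter because the neighboring $R$-run has disappeared. From then on it borders a margin on that side. By induction, a run of original length $n$ has $n'\leq n+2$ when it is treated, and each margin keeps at least $28-2=26$ letters. Every word which has been changed contains a margin. Hence the two letters $R$ in $RL^{n'}R$ always exist and are distinct, and they lie outside the middle of the host.

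At the end of this process, every letter $L$ is adjacent to a margin. Each subword $u=LR^jL$ with $0\leq j\leq6$ therefore lies between two margins. By moves $RR\to L$, we turn the last $2j+3\leq15$ letters of the preceding margin into $Ru^*$. Taking one letter from the following margin, we then replace $Ru^*uR$ by $L$. When this has been done for all such subwords, each word is a product of blocks $R^rL$ with $r\geq7$.

Now write $r-1=3\alpha+4\beta$ with integers $\alpha,\beta\geq0$. Moves (2) and (3) transform $R^r=R(R^2R)^\alpha(R^3R)^\beta$ into $R(LR)^{\alpha+\beta}$. We arrive at a sum of powers of $RL$, which is zero as a chain. The claim follows from Lemma \ref{lem:moves}.
\end{proof}

\section{Distribution of the runs}\label{sec:distribution}

We first show that strings of about $\log D$ consecutive runs of $C_{d_1,d_2}$ follow the Gauss measure. This is a quantitative form of Duke's equidistribution theorem \cite{Duke}. For $\bn\in\N^m$, denote by $\nu(\bn)$ the proportion of the $R$-runs of $C_{d_1,d_2}$ at which the periodic sequence of run lengths begins with $\bn$.

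\begin{lemma}\label{lem:equi}
There is an absolute constant $\delta>0$ such that the following holds for large $D$. The number of $R$-runs of $C_{d_1,d_2}$ is $\asymp\ell$. Moreover, there exist an even integer $m\asymp\LL$ and a set $\mathcal S\subset\N^m$ with at most $D^{1/10}$ elements for which
$$
\sum_{\bn\in\N^m}|\nu(\bn)-\mu(\bn)|\ll D^{-\delta},\qquad\qquad\sum_{\bn\in\N^m\setminus\mathcal S}\mu(\bn)\ll D^{-\delta}.
$$
\end{lemma}

\begin{proof}
Let $\psi$ be either $\chi$ or the trivial character. Using Kohnen's identity and the spectral theory of half-integral weight forms, Andersen and Duke \cite[Theorem 2.2]{AD} proved that, for $h\geq1$,
$$
\sum_{a\leq x}\frac1{\sqrt a}\sum_{\substack{b\ (\mathrm{mod}\ 2a)\\ b^2\equiv D\ (\mathrm{mod}\ 4a)}}\psi([a,b,c])\,e^{\pi ihb/a}\ll_\varepsilon\left(x^{\frac16}+D^{\frac29}h^{\frac13}\right)(hDx)^\varepsilon .
$$
For $x\leq\sqrt D$, the same sum without the factor $a^{-1/2}$ is hence $O(h^{1/2}D^{17/36+\varepsilon})$. For $h=0$, we apply Perron's formula to \eqref{eqn:fdef} and \eqref{eqn:rho}, truncated at height $D^{1/48}$. Burgess's bound $L(\frac12+it,\chi_d)\ll(1+|t|)|d|^{3/16+\varepsilon}$ \cite{Burgess} then gives, in the same range,
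$$
F(x)\ll D^{\frac{23}{48}+\varepsilon},\qquad\qquad\sum_{a\leq x}\rho(a)=\frac{L(1,\chi_D)}{\zeta(2)}x+O\left(D^{\frac{23}{48}+\varepsilon}\right).
$$

To each translation class of forms with $\chi(Q)=1$ and $0<a\leq\sqrt D$, attach the point $(t,s):=(a/\sqrt D,-b/(2a))$ of $(0,1]\times\R/\Z$. By the Erd\H{o}s--Tur\'an inequality, the number of these points in a rectangle is $3\ell/\pi^2$ times its area, with an error $O(D^{1/2-\delta_0})$ for some $\delta_0>0$. Approximation by a grid of small squares gives the same result, with a smaller exponent, for regions whose boundary lies on boundedly many curves of bounded length.

Normalize $\omega'\equiv s-\frac1{2t}\pmod 1$ to lie in $(-1,0)$, so that $\omega=\omega'+\frac1t$. The condition that the continued fraction of $\omega$ begins with $\bn$ defines such a region. Indeed, its boundary lies on four curves $s\equiv\mathrm{const}\pm\frac1{2t}$ with $n_1\leq\frac1t\leq n_1+2$. The same is true of the condition $\omega>1$. We have $dt\,ds=(\omega-\omega')^{-2}d\omega\,d\omega'$, and integration over $\omega'$ gives $\frac{d\omega}{\omega(\omega+1)}$. The two regions thus have the areas $\mu(\bn)\log2$ and $\log2$. Since $\ell\gg D^{1/2-\varepsilon}$ by Siegel's theorem, the number of $R$-runs is $\asymp\ell$, and
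\begin{equation}\label{eqn:single}
\nu(\bn)=\mu(\bn)+O\left(D^{-\delta_1}\right)
\end{equation}
uniformly in $\bn$, for some absolute $0<\delta_1\leq\frac1{10}$.

Let $m$ be the largest even integer not exceeding $\delta_1\LL/20$, and let $\mathcal S$ consist of the strings with $n_1\cdots n_m\leq P:=D^{\delta_1/4}$. Then $\#\mathcal S\leq\zeta(2)^mP^2\leq D^{3\delta_1/5}$. By \eqref{eqn:Gauss}, the complement of $\mathcal S$ has measure $O(\zeta(\frac32)^mP^{-1/2})=O(D^{-\delta_1/20})$. Summing \eqref{eqn:single} over $\mathcal S$ finishes the proof, because $\nu$ and $\mu$ both have total mass one.
\end{proof}

The long runs are governed by $F$. For these we need the following standard consequence of a zero-free region. Set
$$
A_0:=\left\lceil\exp\left(\frac{24}{\theta}(\log\LL)^2\right)\right\rceil .
$$

\begin{lemma}\label{lem:regular}
As $D\to\infty$ through $\theta$-regular pairs, we have $F(x)\ll x\LL^{-2}$ for $A_0\leq x\leq\sqrt D$, and
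$$
L(1,\chi_D)=\LL^{o(1)},\qquad\qquad\sum_{a\leq A_0}\frac{f(a)}a=\LL^{o(1)} .
$$
\end{lemma}

\begin{proof}
Put $z:=\LL^{8/\theta}$ and let $d\in\{d_1,d_2,D\}$. Suppose first that $|d|>\LL$. The Borel--Carath\'eodory inequality gives $\log L(s,\chi_d)\ll_\theta\LL$ for $\re(s)\geq1-\theta/2$ and $|\im(s)|\leq D/2$. We apply Perron's formula to the logarithm and move the contour $\theta/4$ to the left of the pole. This yields
$$
\log L(s,\chi_d)=\sum_{2\leq n\leq z}\frac{\Lambda(n)\chi_d(n)}{n^s\log n}+O(1)
$$
in the region $\re(s)\geq1-1/\log z$, $|\im(s)|\leq\LL^5$. The sum is at most $e\log\log z+O(1)$ in absolute value, so $|L(s,\chi_d)|=\LL^{o(1)}$ in this region. If $|d|\leq\LL$, then partial summation gives $L(s,\chi_d)\ll\log\LL$ in the same region, and Siegel's theorem gives $L(1,\chi_d)=\LL^{o(1)}$.

We now apply Perron's formula to \eqref{eqn:fdef}, truncated at height $\LL^5$, and move the contour to $\re(s)=1-1/\log z$. Since $x^{-1/\log z}\leq\LL^{-3}$ for $x\geq A_0$, we obtain the bound for $F(x)$. In the same way, $\sum_{a\leq A_0}f(a)/a=L(1,\chi_{d_1})L(1,\chi_{d_2})/\zeta(2)+O(\LL^{-2})$.
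\end{proof}

\section{Cancellation of the short runs}\label{sec:cancel}

In this section we assume that $D$ is large and abbreviate $C:=C_{d_1,d_2}$. Let $m$ be as in Lemma \ref{lem:equi}. A \emph{window} of type $\bn\in\N^m$ is a subword $w(\bn):=R^{n_1}L^{n_2}\cdots L^{n_m}$ consisting of $m$ complete runs. Its mirror is $w(\overline{\bn})$, where $\overline{\bn}$ is the reversed string.

For each word $\gamma$ of $C$, we take $m/2$ copies of $\gamma^{m/2}$ and divide them into windows in the $m/2$ possible ways. This represents $NC$, with $N:=m^2/4$, as a union of disjoint windows. Each $R$-run of $C$ begins exactly $m/2$ of them. Hence a proportion $\nu(\bn)$ of the windows has type $\bn$, and their total number $W$ satisfies
\begin{equation}\label{eqn:W}
W\asymp m\ell\asymp N\ell/\LL .
\end{equation}

The first part of Theorem \ref{thm:approx} follows by cancelling long subwords against their inverses, as is done for random words in \cite{CW}.

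\begin{proof}[Proof of Theorem \ref{thm:approx} (1)]
By \eqref{eqn:pants}, replacing $NC$ by the sum of its windows changes $\scl$ by at most $W/2$. Since $\mu(\overline{\bn})=\mu(\bn)$, Lemma \ref{lem:equi} shows that all but $O(WD^{-\delta})$ windows cancel against their mirrors. We cut the remaining windows into runs, which changes $\scl$ by $O(mWD^{-\delta})$. None of these steps changes $\Psi$, so the resulting chain is $N\Psi(C)$ times $R$. It has excess zero because $\Psi(C)>0$. Therefore $N\exc(C)\ll W$, and we conclude by \eqref{eqn:Meyer} and \eqref{eqn:W}.
\end{proof}

This argument loses a constant for each window. To avoid the loss, we pair windows which are not quite mirrors of each other, so that they can be glued by Lemma \ref{lem:moves}. For an integer $1\leq A\leq D^{1/4}$, we call the runs of index at most $A$ \emph{deep}, and we set
$$
E(A):=\int_A^{\sqrt D}\max_{A\leq t\leq x}|F(t)|\,\frac{dx}{x^2}+A^{-\frac12}+\bigl(1+L(1,\chi_D)\bigr)\frac{(\log\LL)^2}{\LL}.
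$$

\begin{proposition}\label{prop:reduction}
There is a sum $C'$ of cyclic words, each containing both letters, with the following properties.
\begin{enumerate}
\item We have $N\exc(C)\leq\exc(C')$, and the deep runs of $NC$ occur unchanged as runs of $C'$.
\item Some of the other $L$-runs of $C'$ have pairwise disjoint hosts outside the deep runs. The rest of them, which we call \emph{loose}, have total length $O(N\sqrt D\,E(A))$, and each is shorter than $\sqrt D/(A+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $Z:=\LL^2$ and $\eta:=\LL^{-3}$. Choose an even integer $r\ll\log\LL$ with $2^{4-r}<\eta$. We call the first $r$ and the last $r$ runs of a window its \emph{buffers}, and the other runs its \emph{core}.

We begin by pairing types. Fix a string $\bc$ of length $m-2r$ and consider the two-sided sequences $(\dots,\alpha_2,\alpha_1,\bc,\beta_1,\beta_2,\dots)$. They are parametrized by $x:=[0;\beta_1,\beta_2,\dots]$ and $y:=[0;\alpha_1,\alpha_2,\dots]$. If $p'/q'$ and $p/q$ are the last two convergents of $[0;\bc]$, then in these coordinates $\mu$ has the density
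$$
\varphi(x,y)=\frac{1}{\left(q+q'x+py+p'xy\right)^2\log2}
$$
on the unit square. We extend it by zero. As $0\leq p,p',q'\leq q$, the derivatives of $\log\varphi$ are bounded on the square, uniformly in $\bc$. Thus $\min\{\varphi(x,y),\varphi(x+\eta,y-\eta)\}$ has integral $(1-O(\eta))\mu(\bc)$. We push this measure forward to the pair of types $(\bn,\bn')$ with core $\bc$ determined by the points $(x,y)$ and $(x+\eta,y-\eta)$. Summing over $\bc$, we obtain a measure $\pi$ on $\N^m\times\N^m$ of total mass $1-O(\eta)$, both of whose marginals are at most $\mu$.

Suppose that $\pi(\bn,\bn')>0$. By the choice of $r$, the continued fractions of $x$ and $x+\eta$ differ within their first $r-3$ digits. The first differing digit of $x$ is the larger one if its position is odd, and the smaller one if its position is even. To the right of the core, the odd positions are $R$-runs. So, reading outwards from the core, the first letter at which $w(\bn)$ and $w(\bn')$ differ is $R$ in $w(\bn)$ and $L$ in $w(\bn')$. The same holds on the left, where the odd positions are $L$-runs and $y>y-\eta$. Consequently there is a word $u$ containing the core such that $w(\bn)$ contains $RuR$ and $w(\overline{\bn'})$ contains $Ru^*R$. These subwords avoid the first two and the last two runs of their windows.

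For $\bn,\bn'\in\mathcal S$, we pair $\lfloor W\pi(\bn,\bn')/2\rfloor$ windows of type $\bn$ with the same number of windows of type $\overline{\bn'}$, using each window at most once and omitting pairs when the supply runs out. The total demand for any type $\bn$ is at most $W\mu(\bn)$. By Lemma \ref{lem:equi}, only $O(\eta W)$ windows stay unpaired. We then discard each pair in which one of the windows has a run longer than $Z-2$. In each remaining pair, we glue $RuR$ to $Ru^*R$. Let $C'$ be the result.

Lemma \ref{lem:moves} gives $N\exc(C)\leq\exc(C')$. Each word of $C'$ contains the first two or the last two runs of some window, and hence both letters. By \eqref{eqn:length}, the runs of index at most $Y:=\sqrt D/Z$, which we call \emph{long}, are unchanged. This proves (1).

We declare all $L$-runs of $C'$ other than the long ones to be loose. Each has length at most $2Z$. Apart from at most $W$ new letters, they consist of letters from runs of length less than $Z$ which lie in buffers, in unpaired windows, or in the cores of discarded pairs. We estimate these three contributions by Lemma \ref{lem:equi} and \eqref{eqn:Gauss}, the error $O(mZWD^{-\delta})$ from replacing $\nu$ by $\mu$ being negligible. The buffers contribute $O(Wr\log Z)$, and the unpaired windows contribute $O(\eta WmZ)=O(W)$. The two cores of a discarded pair have the same run lengths, so the third contribution is
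$$
\ll W\sum_{i,j=1}^m\ \sum_{\substack{\bn\in\N^m\\ n_i<Z,\ n_j>Z-2}}n_i\,\mu(\bn)\ll Wm^2\frac{\log Z}{Z}\ll W\log Z .
$$
By \eqref{eqn:W}, the total is $O(N\ell(\log\LL)^2/\LL)$, which is admissible.

It remains to treat the runs of index in $(A,Y]$. We do this for the runs of $C$ and then repeat the assignment $N$ times. By \eqref{eqn:length}, an $R$-run of index $b$ contains a host for an $L$-run of index $a$ whenever $b\leq a^-:=a-62a^2/\sqrt D$. We go through the $L$-runs in order of increasing index $a$. To each we assign an unused $R$-run with index in $(A,a^-]$, and we declare it loose if there is none. Let $U(x)$ count these loose runs of index at most $x\leq Y$. If $a\leq x$ is the index of the last of them, then all $R$-runs with index in $(A,a^-]$ have been used by that time. Hence
$$
U(x)\leq F(A)-F(a)+\sum_{a^-<b\leq a}\tau(b)\ll\max_{A\leq t\leq x}|F(t)|+\frac{x^2\LL}{\sqrt D}+\sqrt x .
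$$
The total length of these loose runs is thus at most
$$
\sqrt D\left(\frac{U(Y)}{Y}+\int_A^Y U(x)\frac{dx}{x^2}\right)\ll\sqrt D\,E(A).
$$
Each of them has index at least $A+1$, which completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx} (2)]
The lower bound follows from \eqref{eqn:Bavard} and \eqref{eqn:Meyer}. For the upper bound we apply Proposition \ref{prop:reduction} with $A=A_0$. Lemma \ref{lem:regular} gives $E(A)\leq\LL^{-1+o(1)}$.

There are $O(NA\log A)$ deep runs in $C'$. We shorten each of them to a single letter and add one new word $R^sL$, choosing $s$ so that $\Psi$ is unchanged. By \eqref{eqn:length} and Lemma \ref{lem:regular},
$$
s=N\sqrt D\sum_{a\leq A}\frac{f(a)}a+O(NA\log A)=N\sqrt D\,\LL^{o(1)} .
$$
Call the new sum $C''$. Since $L=-R$ as chains, \eqref{eqn:pants} gives $\scl(C'-C'')\ll NA\log A$. The hosts needed for the loose runs, the shortened $L$-runs, and the one new letter $L$ have total length at most $N\sqrt D\LL^{-1+o(1)}$. They therefore fit disjointly into $R^s$. By Proposition \ref{prop:hosts} we have $\exc(C'')=0$, and so $\exc(C)\ll A_0\log A_0$.
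\end{proof}

\section{Immersed surfaces and packings}\label{sec:packings}

We first read off a packing from an immersed surface.

\begin{proof}[Proof of Theorem \ref{thm:packing} (1)]
Let $\Sigma$ be a compact immersed surface whose boundary covers each geodesic of $C_{d_1,d_2}$ with total degree $N$. Each component $\Sigma_i$ inherits a hyperbolic metric with geodesic boundary. Hence $\Sigma_i=\Gamma_i\backslash\Omega_i$, where $\Gamma_i\subset\Gamma$ contains no parabolic elements and $\Omega_i\subset\HH$ is a convex region bounded by infinitely many disjoint geodesics. We consider the regions $g\Omega_i$, one for each $i$ and each double coset in $\langle R\rangle\backslash\Gamma/\Gamma_i$.

Such a region has compact image in $\Gamma\backslash\HH$, so it contains no ray to $\infty$. Exactly one of its sides therefore separates it from $\infty$. By our orientation convention, this outer side runs from left to right. The other sides run from right to left and span disjoint intervals beneath it. Since there are infinitely many of them, any finitely many have total Euclidean diameter strictly less than the diameter of the outer side.

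A boundary component of $\Sigma$ which represents $\gamma_Q^k$ contributes sides indexed by $\langle R\rangle\backslash\Gamma/\langle\gamma_Q^k\rangle$. These cover each translation class of forms equivalent to $Q$ exactly $k$ times. Altogether, the axis of each form with $\chi(Q)=1$ occurs, up to translation, as a side exactly $N$ times. If the first coefficient is $a>0$, then the axis is an outer side. If it is $-a<0$, then the axis is an inner side and $\chi(-Q)=-1$. In both cases the diameter is $\sqrt D/a$. By \eqref{eqn:rho}, the outer sides are $N$ copies of the bins and the inner sides are $N$ copies of the items, scaled by $\sqrt D$. Placing each inner side with $a\leq A$ into the outer side of its region solves $\PP(A)$.
\end{proof}

For the converse we need room for the loose runs. The next lemma shows that the free space in a packing cannot be split into pieces which are all too small. We say that a bin with free space $g$ has $\lfloor Ag\rfloor$ \emph{slots}.

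\begin{lemma}\label{lem:slots}
Let $y$ be a sufficiently large integer, $A_1:=y^{10}$, and $A:=y^{11}$. Suppose that $|F(A_1)|$ and $|F(A)|$ are at most $A^{3/4}$ and that $M:=\sum_{a\leq A_1}f(a)/a\geq y^{-1/2}$. Then every solution of $\PP(A)$ with $N$ copies has at least $Ny^9$ slots.
\end{lemma}

\begin{proof}
Call a bin or an item \emph{large} if its size is at least $1/A_1$, and \emph{small} otherwise. For a given bin, let $k$ be the number of small items in it, $g$ its free space, and $g_1$ its free space after the small items are removed. Set $n:=k+\lfloor Ag\rfloor$. If $g_1\geq1/A$, then $n\geq1$, because $g=g_1$ when $k=0$. Moreover $A_1g_1\leq k+Ag<n+1$. Thus
$$
n\geq\max\left\{1,\frac{A_1g_1}2\right\}\qquad\text{whenever }g_1\geq\frac1A .
$$
Large items lie only in large bins. Hence every small bin has $n\geq1$, and the sum of $g_1$ over the large bins is $NM$. There are $O(Ny^{10}\log y)$ large bins, so those with $g_1<1/A$ contribute at most $NM/2$ to this sum. We now sum $n$ over all bins and subtract the number of small items. This shows that the number of slots is at least
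$$
\frac{NA_1M}4+N\bigl(F(A)-F(A_1)\bigr)\geq N\left(\frac{y^{19/2}}4-2y^{33/4}\right)\geq Ny^9 .\qedhere
$$
\end{proof}

From now on $d_1=-4$ and $d_2=-p$, and densities are relative to the primes $p\equiv3\pmod4$. For $a<p^2$, equation \eqref{eqn:fdef} gives
\begin{equation}\label{eqn:model}
f(a)=\sum_{\substack{n\mid a\\ n\text{ squarefree}}}\epsilon(n)\chi_{-4}\left(\frac an\right),\qquad\text{and so}\qquad F(x)=\sum_{\substack{n\leq x\\ n\text{ squarefree}}}\epsilon(n)T\left(\frac xn\right)
\end{equation}
for $x<p^2$. Here $\epsilon(n)=\left(\frac np\right)$ and $T(x):=\sum_{n\leq x}\chi_{-4}(n)\in\{0,1\}$. We also use \eqref{eqn:model} to define a \emph{random model} for $f$, in which $\epsilon$ is multiplicative and its values at the primes are independent uniform signs. By Dirichlet's theorem, any condition on finitely many values $f(a)$ holds for a set of primes whose density is the probability of that condition in the model.

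\begin{proposition}\label{prop:converse}
Consider the primes $p$ for which $\PP(y^{11})$ is solvable but $\exc(C_{-4,-p})>0$. Their upper density tends to zero as $y\to\infty$.
\end{proposition}

\begin{proof}
Take $\theta=\frac1{10}$ and keep the notation of Lemma \ref{lem:slots}. We first show that the following conditions hold outside a set whose upper density tends to zero as $y\to\infty$:
\begin{itemize}
\item[(i)] the pair $(-4,-p)$ is $\theta$-regular;
\item[(ii)] $M\geq y^{-1/2}$;
\item[(iii)] $|F(x)|\leq x^{3/4}$ for $A_1\leq x\leq A_0$.
\end{itemize}
For (i), see the remark after Theorem \ref{thm:approx}. For (ii), note that the random variables $\epsilon(n)$ with $n$ squarefree are orthonormal. In the model, $M$ therefore converges in mean square to $\frac\pi4\prod_q(1+\epsilon(q)/q)$ as $y\to\infty$, where $q$ runs over the primes. This product is almost surely positive, since $\sum_q\epsilon(q)/q$ converges almost surely.

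For (iii), we claim that the average of $F(x)^2$ over $p\leq X$ is $O(x^{11/10})$ for $x\leq X^{1/4}$. The primes $p\leq\sqrt x$ contribute negligibly. For the others we expand the square of \eqref{eqn:model}. If $x\leq(\log X)^{10}$, we extend the sum to all odd primes up to $X$, and the Siegel--Walfisz theorem bounds the average by $O(x)$. Otherwise we extend it to all odd integers up to $X$. Each off-diagonal term is then a sum of a nonprincipal character of modulus at most $4x^2$. The whole sum is thus $O(Xx+x^4)$, and the average is $O(x\log X)=O(x^{11/10})$. This proves the claim.

By Chebyshev's inequality, $|F(j^3)|>\frac12j^{9/4}$ holds for a proportion $O(j^{-6/5})$ of the primes $p\leq X$ when $j^3\leq X^{1/4}$. These bounds are summable. Between $j^3$ and $(j+1)^3$, the function $F$ changes by only $O(j^2\log j)$. As $A_0\leq X^{o(1)}$, this proves the assertion about (iii).

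Now fix a large $y$. Suppose that $p$ satisfies (i)--(iii), that $p$ is large in terms of $y$, and that $\PP(A)$ is solvable. By (iii) and Lemma \ref{lem:regular}, we have $E(A)\ll A^{-1/4}=y^{-11/4}$. Let $C'$ be given by Proposition \ref{prop:reduction}. After repeating $C'$ and the solution of $\PP(A)$ suitably often, we may assume that both involve the same number $N$ of copies. The deep $R$-runs and $L$-runs of $C'$ then correspond to the bins and the items.

A bin contains fewer than $A$ items, and its free space $g$ is positive, so $g\geq1/A!$. By \eqref{eqn:length}, the corresponding $R$-run contains disjoint hosts for the $L$-runs of these items, with at least $\sqrt D g-62A\geq0$ consecutive letters to spare. Among the spare letters we can find, for each slot of the bin, a separate block of $B:=\lfloor\sqrt D/A\rfloor-62A$ letters. Lemma \ref{lem:slots} provides at least $Ny^9$ such blocks, of total length $\gg N\sqrt D\,y^{-2}$.

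A host for a loose run has length at most $\sqrt D/(A+1)+60\leq B$, and these hosts have total length $O(N\sqrt D\,y^{-11/4})$. We place them into the blocks in any order, moving to the next block whenever a host does not fit. Any two consecutive blocks which are used receive more than $B$ letters together. For large $y$, the blocks are therefore not exhausted. All $L$-runs of $C'$ now have disjoint hosts, and Proposition \ref{prop:hosts} yields $\exc(C_{-4,-p})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packing} (2)]
One implication is part (1). If $f$ is packable but $C_{-4,-p}$ does not virtually bound an immersed surface, then $p$ belongs to the set in Proposition \ref{prop:converse} for every $y$. These primes hence have density zero.
\end{proof}

\section{The density of the class number formula}\label{sec:density}

It remains to show that the random model is packable with positive probability. Note that packability makes sense for every function $\N\to\Z$.

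\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\kappa_A$ be the probability that $\PP(A)$ is solvable in the model. These numbers decrease to the probability $\kappa$ that $f$ is packable. For $p>3$, equation \eqref{eqn:Meyer} shows that \eqref{eqn:exact} is equivalent to $\exc(C_{-4,-p})=0$. By Theorem \ref{thm:packing} (1), the primes satisfying \eqref{eqn:exact} have upper density at most $\kappa_A$ for every $A$. By Proposition \ref{prop:converse}, their lower density is at least $\kappa$. Their density is therefore $\kappa$.

If $p\equiv19\pmod{24}$, then $f(1)=1$, $f(2)=-1$, and $f(3)=-2$. Since $\frac12+\frac23>1$, the problem $\PP(3)$ is not solvable. Thus \eqref{eqn:exact} fails for these primes, and $\kappa\leq\frac34$.

To prove that $\kappa>0$, we make two observations. Firstly, if $f_0$ is packable, then so is its dilate $a\mapsto f_0(a/n)$, which we take to be zero when $n\nmid a$. Secondly, a sum of two packable functions is packable. To see this, combine two packings with the same number of copies. Whenever an item and a bin of equal size have to be cancelled, move the content of that bin into the space occupied by that item.

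Fix a large $y$ and condition on the event, of positive probability, that $\epsilon(q)=1$ for all primes $q\leq y$. Define $f_0$ and $F_0$ by restricting the sums in \eqref{eqn:model} to those $n$ which have no prime factor up to $y$. Then $f$ is the sum of the dilates of $f_0$ by the divisors of $\prod_{q\leq y}q$. It thus suffices to show that $f_0$ is packable with positive probability.

We have $F_0(x)=T(x)+G(x)$, where $G(x)=0$ for $x\leq y$ and $G(x)^2$ has expectation at most $x$. We apply Chebyshev's inequality at the cubes, as in the proof of Proposition \ref{prop:converse}. For large $y$, this shows that with probability at least $\frac12$ we have $|G(x)|\leq x^{3/4}$ for all $x$. Assume that this is the case.

Set the bin of size $1$ aside. Go through the items of $f_0$ in order of decreasing size, and put each into an empty larger bin whenever there is one. As in the proof of Proposition \ref{prop:reduction}, the number $U(x)$ of items of size at least $1/x$ which are left over is at most $\max_{1\leq t\leq x}(1-F_0(t))$. Hence $U(x)=0$ for $x<3$, while $U(x)\leq1$ for $x\leq y$ and $U(x)\leq1+x^{3/4}$ for $x>y$. The total size of these items is
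$$
\int_1^\infty U(x)\frac{dx}{x^2}\leq\frac13+4y^{-\frac14}<1 .
$$
They all fit into the bin which was set aside, so $f_0$ is packable.
\end{proof}

\end{document}
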